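\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{criterion}[thm]{Criterion}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\imod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title[Nicolas' inequality and Littlewood's theorem in progressions]{Nicolas' Inequality and Littlewood's Theorem in Progressions without Linear Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}


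\begin{abstract}
Akbary and Francis extended Nicolas' criterion for the Riemann Hypothesis to the primes $p\equiv1\imod{q}$ for twelve moduli $q$, and raised the possibility that only finitely many moduli admit such a criterion. The known way to overcome the bias that prime squares create in such problems is to assume that zeroes of $L$-functions are linearly independent. We show that it is enough for the lowest zeroes to be simple. Fix $\eta>0$, let $q$ be large, and suppose that the Dedekind zeta function of $\Q(e^{2\pi i/q})$ satisfies the Riemann Hypothesis and has only simple zeroes up to height $\eta$. We prove that, for every reduced class $a$ modulo $q$, Nicolas' inequality for the primorials of that class holds infinitely often and fails infinitely often. We also prove that $\pi(x;q,a)-\li(x)/\varphi(q)$ and the error in Mertens' product for the class change sign infinitely often. For $a=1$ and moduli with a bounded number of prime factors, non-vanishing at $s=1/2$ can replace simplicity. The main step shows that a one-sided bound would force the low zeroes into arithmetic progressions, which the gamma factor does not allow.
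\end{abstract}

\maketitle

\section{Introduction}

Let $N_k$ be the product of the first $k$ primes and let $\gamma_0$ be Euler's constant. In 1983 Nicolas expressed the Riemann Hypothesis as an inequality for Euler's function.

\begin{criterion}[{\cite[Theorem 2]{Nicolas}}]\label{nicolas}
The Riemann Hypothesis is equivalent to the assertion that $N_k/\varphi(N_k)>e^{\gamma_0}\log\log N_k$ for all large $k$.
\end{criterion}

Akbary and Francis \cite{AF} studied the same inequality in a progression. For $(a,q)=1$, let $\overline N_k$ be the product of the first $k$ primes $p\equiv a\imod{q}$, and define $C(q,a)$ by Mertens' theorem for progressions (\cite{Williams}, \cite{LZ}),
\[
\prod_{\substack{p\le x\\ p\equiv a\imod{q}}}\Big(1-\frac1p\Big)\sim\frac{C(q,a)}{(\log x)^{1/\varphi(q)}}.
\]
By \emph{Nicolas' inequality} for $(q,a)$ we mean
\begin{equation}\label{NI}
\frac{\overline N_k}{\varphi(\overline N_k)\,\big(\log(\varphi(q)\log\overline N_k)\big)^{1/\varphi(q)}}>\frac1{C(q,a)}.
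\end{equation}
We write $\zeta_q(s)$ for the Dedekind zeta function of $\Q(e^{2\pi i/q})$. It is the product of the functions $L(s,\chi')$, where $\chi$ runs over the characters modulo $q$ and $\chi'$ is the primitive character inducing $\chi$.

\begin{hypothesis}[GRH$_q$]
Every nontrivial zero of $\zeta_q(s)$ has real part $1/2$.
\end{hypothesis}

A proof of GRH$_q$ for all $q$ was announced by Alp\"oge in November 2026 \cite{Alpoge}, and Liu has given a written account \cite{Liu}. We do not use that work, and we keep GRH$_q$ in our statements.

\begin{criterion}[{\cite[Theorem 1.22]{AF}}]\label{AFcrit}
Let $q\le10$ or $q\in\{12,14\}$, and let $a=1$. Then GRH$_q$ is equivalent to the validity of \eqref{NI} for every $k$.
\end{criterion}

To see what is at stake for other $q$, put $\theta(x;q,a)=\sum_{p\le x,\,p\equiv a\imod{q}}\log p$ and
\[
f(x;q,a)=\frac{\big(\log(\varphi(q)\theta(x;q,a))\big)^{1/\varphi(q)}}{C(q,a)}\prod_{\substack{p\le x\\ p\equiv a\imod{q}}}\Big(1-\frac1p\Big).
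\]
If the progression has $k$ primes up to $x$, then \eqref{NI} says that $\log f(x;q,a)<0$. For real $\gamma$, let $m(\gamma,\chi)$ be the order of $L(s,\chi')$ at $1/2+i\gamma$, and set
\[
m(\gamma)=\sum_{\chi\imod{q}}m(\gamma,\chi),\qquad c_a(\gamma)=\sum_{\chi\imod{q}}\overline\chi(a)m(\gamma,\chi),\qquad T_a(t)=\sum_\gamma\frac{c_a(\gamma)e^{i\gamma t}}{1/4+\gamma^2}.
\]
The function $T_a$ is real, since $c_a(-\gamma)=\overline{c_a(\gamma)}$. Let $r(a)$ be the number of square roots of $a$ modulo $q$. Under GRH$_q$ we have (\cite[Theorem 1.18]{AF}; see Section \ref{explicit})
\begin{equation}\label{logf}
\varphi(q)\sqrt x\log x\cdot\log f(x;q,a)=-T_a(\log x)-2r(a)+o(1).
\end{equation}
So for a square $a$ there is a bias in favor of \eqref{NI}, and the matter turns on whether $T_a$ ever falls below $-2r(a)$. Akbary and Francis showed that $\mathcal F_q=T_1(0)$ is eventually much larger than $r(1)$. They asked whether $\inf T_1=-\mathcal F_q$ \cite[Question 1.24]{AF}, because this would give a positive answer to the following.

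\begin{question}\label{finite}
Does Criterion \ref{AFcrit} extend to only finitely many moduli?
\end{question}

The same obstacle is an old one in comparative prime number theory. Littlewood \cite{Littlewood} proved that $\pi(x)-\li(x)$ changes sign infinitely often, and Knapowski and Tur\'an \cite{KT} began the search for analogues in progressions. The classical methods deal with the class $a=1$, and with comparisons in which the prime squares create no bias; see the survey \cite{FK}. For the other squares one has relied either on computation, one modulus at a time, or on independence of the zeroes. Rubinstein and Sarnak \cite{RS} assume that the non-negative ordinates, listed with multiplicity, are linearly independent over $\Q$. Martin and Ng \cite{MN} need only that sufficiently many ordinates lie outside the rational span of all the others. The work closest to Question \ref{finite} is that of Zhao \cite[Theorem 4]{Zhao}. He treats a criterion for the mean of the error in Mertens' theorem that is also governed by $T_1+2r(1)$, and he lists all the moduli for which it is valid, assuming that the distinct non-negative ordinates are linearly independent.

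In this article we assume nothing about linear relations. We use only the following condition.

\begin{hypothesis}[SZ$_q(\eta)$]
Counted with multiplicity, at most $q^{1/33}$ of the nontrivial zeroes $\rho$ of $\zeta_q(s)$ with $|\Im(\rho)|\le\eta$ are multiple zeroes.
\end{hypothesis}

This holds in particular if those zeroes are all simple, and so it follows from the hypothesis of Rubinstein and Sarnak. It is compatible with every ordinate being rational. It also concerns only finitely many zeroes, whose simplicity, unlike their independence, can be certified numerically. Our main result is the following.

\begin{theorem}\label{main}
For each $0<\eta\le1$ there is an effectively computable $q_0(\eta)$ with the following property. Let $q\ge q_0(\eta)$ and assume GRH$_q$ and SZ$_q(\eta)$. Then, for every $a$ coprime to $q$ and each choice of sign, the set of $x$ for which
\[
\pm\log f(x;q,a)>\frac{q^{1/33}}{\varphi(q)\sqrt x\log x}
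\]
has positive lower logarithmic density. In particular, \eqref{NI} holds for infinitely many $k$ and fails for infinitely many $k$.
\end{theorem}

\begin{corollary}
Suppose that, for some $\eta>0$, GRH$_q$ and SZ$_q(\eta)$ hold for all large $q$. Then there are only finitely many progressions for which \eqref{NI} holds for all large $k$, and Question \ref{finite} has a positive answer.
\end{corollary}

Since $\log f$ is essentially an average of the error in the prime number theorem, we also obtain Littlewood's theorem in every reduced class. The same goes for the theorem of Diamond and Pintz \cite{DP} on Mertens' product. Put
\[
M(x;q,a)=\log\Bigg(\frac{C(q,a)}{(\log x)^{1/\varphi(q)}}\prod_{\substack{p\le x\\ p\equiv a\imod{q}}}\Big(1-\frac1p\Big)^{-1}\Bigg).
\]

\begin{theorem}\label{little}
Under the assumptions of Theorem \ref{main}, the following hold for every $a$ coprime to $q$ and each choice of sign.

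(a) Let $\Delta(x)$ be one of
\[
\pi(x;q,a)-\frac{\li(x)}{\varphi(q)},\qquad \pi(x;q,a)-\frac{\pi(x)}{\varphi(q)},\qquad \pi(x;q,a)-\pi(x;q,b),
\]
where in the last case $b\not\equiv a$ and $b^2\equiv a^2\imod{q}$, for instance $b=-a$. Then
\[
\limsup_{x\to\infty}\ \pm\frac{\varphi(q)\log x}{\sqrt x}\,\Delta(x)>q^{1/33}.
\]

(b) We have $\displaystyle\limsup_{x\to\infty}\ \pm\varphi(q)\sqrt x\log x\cdot M(x;q,a)>q^{1/33}$.
\end{theorem}

For the class $a=1$ of Criterion \ref{AFcrit}, and for moduli with boundedly many prime factors, only the central point matters.

\begin{theorem}\label{bounded}
Let $C\ge1$. There are only finitely many $q$ such that GRH$_q$ holds, $\omega(q)\le C$, the order of $\zeta_q(s)$ at $s=1/2$ is at most $C$, and \eqref{NI} holds with $a=1$ for all large $k$.
\end{theorem}

To find large negative values of $T_1$ is a relative of Chowla's cosine problem. Bedert \cite{Bedert} and, independently, Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} proved that a sum of $N$ cosines with distinct positive integer frequencies has minimum at most $-N^c$ for large $N$; see \cite{Shankar} for a better exponent. That conclusion is false in the presence of our weight. Indeed, Poisson summation gives
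\[
\sum_{n\ne0}\frac{\cos(n\tau t)}{1/4+(n\tau)^2}\ge-4
\]
for all real $t$, however small $\tau>0$ may be. We therefore prove an inverse theorem, which says that every example shares the constant density of this one.

\begin{theorem}\label{rigid}
Let $v:\R\to[0,1]$ be smooth and even, and let $\delta>0$ be such that $v\ge0.95$ on $[-2\delta,2\delta]$. Let $A=-A$ be a set of $N$ real numbers, let $B\ge1$, and suppose that
\[
\sum_{\gamma\in A}v(\gamma)\cos(\gamma t)\ge-B\qquad\text{for all }t\in\R.
\]
Then there is a number $D\ge0$ such that, for every interval $I\subset[-\delta,\delta]$,
\[
\#(A\cap I)=D|I|+O_{v,\delta}\big((B^8N)^{2/3}\big).
\]
\end{theorem}

The proof shows that, up to the error term, $A\cap[-\delta,\delta]$ is a disjoint union of arithmetic progressions running across the whole interval. It uses a weighted form of Bedert's argument (Lemma \ref{ends}) and an inequality of Roth \cite{Roth}. On the other hand, the gamma factor makes the density of the zeroes of $\zeta_q(s)$ strictly convex near the real axis. The effect has relative size only about $1/\log q$, but Theorem \ref{rigid} saves a power of $q$, and so the two are incompatible. A general class $a$ is reached by taking an autocorrelation, because $|c_a(\gamma)|=1$ at a simple zero. For Theorem \ref{bounded}, Cohen's idempotent theorem \cite{Cohen} takes the place of Theorem \ref{rigid}.

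\begin{remarks}
(i) We have not answered Question \ref{finite} under GRH$_q$ alone. Multiplicities are a real obstacle to the method. Belov and Konyagin \cite{BK} constructed cosine polynomials of degree $n$ with positive integer coefficients that are everywhere at least $-O(\log^3n)$, while $r(1)$ can exceed every power of $\log q$.

(ii) Nor do we decide whether $\inf T_1=-\mathcal F_q$. Since $\mathcal F_q\ll q\log q$, Proposition \ref{osc} below gives $\inf T_1\le-\mathcal F_q^{1/34}$ for large $q$, under GRH$_q$ and SZ$_q(\eta)$. We have not optimized the exponents.
\end{remarks}

Sections \ref{explicit} and \ref{densitysec} contain the arithmetic input, namely formula \eqref{logf} and the convexity of the density of zeroes. Theorem \ref{rigid} is proved in Section \ref{rigidsec}. We deduce Theorems \ref{main} and \ref{little} in Section \ref{mainsec}, and we prove Theorem \ref{bounded} in Section \ref{cohensec}.

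\begin{notation}
We write $\omega(q)$ for the number of distinct prime factors of $q$, so that $r(a)\le2^{\omega(q)+1}=q^{o(1)}$. The letter $\gamma$ is a real variable, and $\rho=1/2+i\gamma$ in sums over $\gamma$. We put $w(\gamma)=(1/4+\gamma^2)^{-1}$ and $Q=q^{1/33}$. The indicator function of a set $S$ is $\one_S$, and $|I|$ is the length of an interval $I$. We often use the standard bound
\begin{equation}\label{count}
\sum_\gamma m(\gamma)w(\gamma)\ll\varphi(q)\log 2q.
\end{equation}
It shows that $T_a$ is uniformly almost periodic. Hence, if $U\subset\R$ is open and $T_a$ takes some value in $U$, then $\{t\ge0: T_a(t)\in U\}$ has positive lower density. The same is true of $T_a-T_b$.
\end{notation}

\section{Expressions for $\log f(x;q,a)$ and $M(x;q,a)$}\label{explicit}

In this section $q$ is fixed, GRH$_q$ is assumed, and implied constants may depend on $q$. As in \cite{Nicolas} and \cite{AF}, put
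\[
S(x;q,a)=\theta(x;q,a)-\frac x{\varphi(q)},\qquad g(x)=\frac{1+\log x}{x^2\log^2x},\qquad K(x;q,a)=\int_x^\infty S(t;q,a)g(t)\,dt.
\]
We drop $q$ and $a$ from the notation when no confusion can arise. The next lemma is essentially contained in \cite{AF}, and we include the short proof. Formula \eqref{logf} follows from \eqref{Kformula} and \eqref{MK}.

\begin{lemma}\label{formulas}
As $x\to\infty$ we have $\int_0^xS(t)\,dt\ll x^{3/2}$ and
\begin{gather}
\varphi(q)\sqrt x\log x\cdot K(x)=-T_a(\log x)-2r(a)+o(1),\label{Kformula}\\
M(x)=\frac{S(x)}{x\log x}-K(x)+O\Big(\frac1x\Big),\qquad \log f(x)=K(x)+O\Big(\frac{\log^4x}x\Big).\label{MK}
\end{gather}
\end{lemma}

\begin{proof}
The prime number theorem for progressions gives $\psi(x;q,a)-\theta(x;q,a)=(r(a)+o(1))\sqrt x/\varphi(q)$. With the integrated explicit formula \cite[Lemma 3.1]{McCurley}, this yields
\[
S_1(x):=\int_0^xS(t)\,dt=-\frac1{\varphi(q)}\Big(\sum_\gamma c_a(\gamma)\frac{x^{\rho+1}}{\rho(\rho+1)}+\frac23r(a)x^{3/2}\Big)+o(x^{3/2}).
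\]
The sum converges absolutely, so $S_1(x)\ll x^{3/2}$. We have $K(x)=-S_1(x)g(x)-\int_x^\infty S_1(t)g'(t)\,dt$ and, uniformly for $\Re(s)=1/2$,
\[
-x^{s+1}g(x)-\int_x^\infty t^{s+1}g'(t)\,dt=\frac{1+s}{1-s}\cdot\frac{x^{s-1}}{\log x}+O\Big(\frac1{\sqrt x\log^2x}\Big).
\]
Taking $s=\rho$ and $s=1/2$ gives \eqref{Kformula}.

By partial summation, the sum of $1/p$ over the primes $p\le x$ of the progression differs by a constant from
\[
\frac{\log\log x}{\varphi(q)}+\frac{S(x)}{x\log x}-K(x).
\]
This gives the first formula in \eqref{MK} up to an additive constant, which is zero because $M(x)\to0$. Finally $S(x)\ll\sqrt x\log^2x$, so Taylor's formula gives
\[
\log f(x)+M(x)=\frac{\log\log(x+\varphi(q)S(x))-\log\log x}{\varphi(q)}=\frac{S(x)}{x\log x}+O\Big(\frac{\log^4x}x\Big).\qedhere
\]
\end{proof}

\section{The Density of the Low Zeroes}\label{densitysec}

We call a set $X$ of characters modulo $q$ \emph{admissible} if it consists of all characters, or if $X=\{\chi:\chi(u)=-1\}$ for some class $u$ of order $2$. In either case $\#X\ge\varphi(q)/2$, and $X$ is closed under conjugation.

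\begin{proposition}\label{density}
Let $0<\delta\le1/4$. There is a smooth real function $h$, supported in $[-\delta,\delta]$ and with $\int h=0$, such that
\[
\sum_{\chi\in X}\sum_\gamma m(\gamma,\chi)h(\gamma)\gg_\delta\varphi(q)
\]
whenever $q$ is sufficiently large in terms of $\delta$, GRH$_q$ holds, and $X$ is admissible.
\end{proposition}

\begin{proof}
Take $h=h_0''$, where $h_0\ge0$ is smooth, even, nonzero and supported in $[-\delta,\delta]$. For $\alpha\in\{0,1\}$ let
\[
G_\alpha(y)=\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac\alpha2+\frac{iy}2\Big),\qquad\text{so that}\qquad G_\alpha''(y)=\frac12\sum_{n\ge0}\Re\Big(n+\frac14+\frac\alpha2+\frac{iy}2\Big)^{-3}.
\]
For $|y|\le1/4$ each term is positive, since $\arctan(1/2)<\pi/6$. Therefore
\begin{equation}\label{convex}
\int hG_\alpha=\int h_0G_\alpha''>0.
\end{equation}

Write $h(y)=\int H(t)e^{iyt}\,dt$, where $H$ is an even Schwartz function with $H(0)=0$. Fix a smooth even function $\kappa_0$ that equals $1$ on $[-1/8,1/8]$ and is supported in $[-1/4,1/4]$. Put $H_1(t)=H(t)\kappa_0(t/\log q)$ and $h_1(y)=\int H_1(t)e^{iyt}\,dt$. Then $\int h_1=0$ and
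\begin{equation}\label{approx}
h(y)-h_1(y)\ll_\delta\frac1{(1+y^2)\log^2q}\qquad(y\in\R).
\end{equation}
Let $\chi$ have parity $\alpha$. In the explicit formula \cite[Theorem 5.12]{IK} the term containing the conductor is a multiple of $\int h_1$, so it vanishes, and we obtain
\begin{equation}\label{weil}
\sum_\gamma m(\gamma,\chi)h_1(\gamma)=\frac1{2\pi}\int h_1G_\alpha-2\sum_{n\le q^{1/4}}\frac{\Lambda(n)\Re\chi'(n)}{\sqrt n}H_1(\log n).
\end{equation}
For the principal character there is the additional term $2h_1(i/2)\ll_\delta q^{1/8}$.

Let $n\le q^{1/4}$ be a power of a prime $p$, and let $q'$ be the largest divisor of $q$ coprime to $p$. The characters with $\chi'(n)\ne0$ are those induced from characters modulo $q'$. By orthogonality modulo $q'$, and using $\one_X(\chi)=(1-\chi(u))/2$ in the second admissible case, the sum $\sum_{\chi\in X}\chi'(n)$ vanishes unless $n^2\equiv1\imod{q'}$. In that event $q'<n^2\le q^{1/2}$. So the sum always has modulus at most $q^{1/2}$, and the prime powers contribute $O_\delta(q^{5/8})$ when \eqref{weil} is summed over $X$. By \eqref{count} and \eqref{approx}, replacing $h_1$ by $h$ on both sides costs $O_\delta(\varphi(q)/\log q)$. The result now follows from \eqref{convex}.
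\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{rigidsec}

Throughout this section $v$, $\delta$, $A$, $N$ and $B$ are as in Theorem \ref{rigid}, implied constants depend only on $v$ and $\delta$, and $J=[-\delta,\delta]$. We put $F=v\one_A$.

Any finitely many finitely supported functions on $\R$ live on a finitely generated subgroup. Its dual is a torus $G$, in which the characters $\gamma\mapsto e^{i\gamma t}$, $t\in\R$, are dense. For such a function $b$ write
\[
\widehat b(\xi)=\sum_\gamma b(\gamma)\xi(\gamma)\quad(\xi\in G),\qquad \|b\|=\int_G|\widehat b|=\lim_{Y\to\infty}\frac1Y\int_0^Y\Big|\sum_\gamma b(\gamma)e^{i\gamma t}\Big|\,dt,
\]
where $G$ has its Haar probability measure. This norm is invariant under translation. It satisfies $\|b_1b_2\|\le\|b_1\|\|b_2\|$, because $\widehat{b_1b_2}=\widehat b_1*\widehat b_2$. Multiplication by a function $\gamma\mapsto\int W(t)e^{i\gamma t}\,dt$ increases it by a factor of at most $\int|W|$. Our hypothesis says that $\widehat F\ge-B$ on $G$. Hence
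\begin{equation}\label{abs}
|\widehat F|\le\widehat F+2B,\qquad\|F\|\le F(0)+2B\le3B.
\end{equation}

For real $\tau\ne0$, call $z$ a \emph{$\tau$-end} if $z\in J\setminus A$ while $z-\tau$ and $z-2\tau$ lie in $A\cap J$. The first lemma adapts the argument of \cite[Section 5]{Bedert} to our weight.

\begin{lemma}\label{ends}
There is a positive integer $E\ll B^7$ such that, for each $\tau\ne0$, there are at most $E$ $\tau$-ends.
\end{lemma}

\begin{proof}
Fix a smooth $\kappa:\R\to[0,1]$ that equals $1$ on $J$ and is supported in $[-2\delta,2\delta]$. Let $F_0=\kappa\one_A$. It is the product of $F$ and the smooth compactly supported function $\kappa/v$, so $\|F_0\|\ll B$. Define
\[
b(y)=F_0(y)F_0(y-\tau)\big(\kappa(y+\tau)-F_0(y+\tau)\big).
\]
Then $\|b\|\ll B^3$, and $b(z-\tau)=1$ for every $\tau$-end $z$. Next define
\[
U(y)=\frac2{\sqrt5}\Big(F(y)+\frac{F(y-\tau)-F(y+\tau)}4\Big).
\]
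We have $\widehat U(\xi)=\frac2{\sqrt5}\big(1+\frac i2\Im\xi(\tau)\big)\widehat F(\xi)$, so $|\widehat U|\le|\widehat F|$. If $b(y)\ne0$, then $y$ and $y-\tau$ lie in $A\cap[-2\delta,2\delta]$ and $y+\tau\notin A$. Hence $U(y)\ge0.95\sqrt5/2>1.06$ on the support of $b$.

Let $H=|\widehat b|$, so that $|\widehat{b^2}|\le H*H$. By Parseval's identity and \eqref{abs},
\[
1.06\sum_yb(y)^2\le\sum_yU(y)b(y)^2\le\int_G(\widehat F+2B)(H*H)=\sum_yF(y)\Big(\int_GH(\xi)\xi(y)\,d\xi\Big)^2+2B\|b\|^2.
\]
Since $|F|\le1$, the last sum is at most $\int_GH^2=\sum_yb(y)^2$. Therefore $\sum_yb(y)^2\ll B\|b\|^2\ll B^7$.
\end{proof}

A \emph{line} of \emph{step} $\tau>0$ is a set $(x+\tau\Z)\cap J$ with at least two points. A \emph{block} is a set of consecutive points of a line. We say that a point is \emph{missing} if it does not belong to $A$.

\begin{lemma}\label{extend}
Suppose that a line $\ell$ has a block of $n\ge400E$ points, at most $n/20$ of which are missing. Then at most $20E$ points of $\ell$ are missing.
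\end{lemma}

\begin{proof}
Let $\tau$ be the step, and number the points of $\ell$ consecutively so that the block is $\{1,\dots,n\}$. Let $z$ be a missing point of $\ell$ with $n/2<z\le3n/2$. There are at least $n/4-1$ integers $j$ with $\max(1,z-n)\le j\le(z-1)/2$. Each of them is at most $n$, and $z-j$ and $z-2j$ lie in the block. For at most $n/10$ of them is one of these two points missing. So $z$ is a $j\tau$-end for at least $n/10$ values $1\le j\le n$. By Lemma \ref{ends} there are at most $10E$ such points $z$.

By symmetry, at most $20E$ points are missing from the block $\ell\cap[1-n/2,3n/2]$. This block again satisfies the hypothesis of the lemma, and it is strictly larger unless the original block was all of $\ell$. We repeat the argument until we have exhausted $\ell$.
\end{proof}

\begin{lemma}\label{merge}
Let $\ell_1$ and $\ell_2$ be lines with at most $20E$ missing points each and more than $1000E$ points in common. Then $\ell_1\cup\ell_2$ lies in a line with at most $20E$ missing points.
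\end{lemma}

\begin{proof}
The steps are commensurable. Write them as $d_1\tau$ and $d_2\tau$ with coprime positive integers $d_1,d_2$, where we may suppose that $d_2$ is odd, and put $d=d_1d_2$. Let $\ell$ be the line of step $\tau$ through a common point. Number its points $1,\dots,n$, so that $n>1000dE$ and $\ell_i$ consists of the points congruent to some $z_0$ modulo $d_i$.

Let $z>n/2$ be a missing point of $\ell$. The conditions $z-j\equiv z_0\imod{d_1}$ and $z-2j\equiv z_0\imod{d_2}$ define one class $j$ modulo $d$. For $1\le j\le n/4$ in this class we have $z-j\in\ell_1$ and $z-2j\in\ell_2$. Thus $z$ is a $j\tau$-end for at least
\[
\frac n{4d}-1-40E\ge\frac n{5d}
\]
values $1\le j\le n/4$. By Lemma \ref{ends}, the number of such $z$ is at most $5dE/4<n/800$. So Lemma \ref{extend} applies to the block $n/2<z\le n$.
\end{proof}

We shall prove Theorem \ref{rigid} with the error $O((BEN)^{2/3})$, which suffices because $E\ll B^7$. If $N<10^{12}B^2E^2$, we may take $D=0$. So assume that $N\ge10^{12}B^2E^2$, and put $L=(N^2E/B)^{1/3}$. Then
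\begin{equation}\label{L}
400E<L\le N,\qquad L^2\ge10^4EN.
\end{equation}
Call a line \emph{rich} if it has at least $L$ points and at most $20E$ of them are missing. Let $V$ be the set of points of $A\cap J$ that lie on no rich line.

\begin{lemma}\label{rest}
We have $\#V\ll(BEN)^{2/3}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{pairs}
\#\{x\in V:x+\tau\in V\}\le800E^2\qquad(0<\tau\le\delta/L).
\end{equation}
Such an $x$ lies in a maximal progression of step $\tau$ inside $A\cap J$, which has at least two terms. The line of step $\tau$ through $x$ has at least $L$ points and is not rich. By Lemma \ref{extend}, the progression has fewer than $400E$ terms. So it is not the whole line, and it is either followed by a $\tau$-end or preceded by a $(-\tau)$-end. There are at most $2E$ such progressions, and \eqref{pairs} follows.

Put $s=\#V$. Since $B^2$ and $BL$ are at most $(BEN)^{2/3}$, we may assume that $s\ge10B^2$ and $s\ge36BL$. Let $P$ be the number of pairs $(x,y)\in V^2$ with $y-x\in A$. Following Roth \cite[Lemma 5]{Roth}, we apply the Cauchy--Schwarz inequality with the non-negative weight $\widehat F+B$:
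\[
(0.95s)^2\le\Big|\int_G(\widehat F+B)\overline{\widehat{\one}_V}\Big|^2\le\int_G(\widehat F+B)\int_G(\widehat F+B)|\widehat{\one}_V|^2\le2B(P+Bs).
\]
Hence $P\ge s^2/(3B)\ge12Ls$.

Cut $[-2\delta,2\delta]$ into $\lceil4L\rceil$ intervals of length at most $\delta/L$. Divide the points of $A$ in each interval into groups of size $\lceil N/L\rceil$, together with at most one smaller group. There are at most $6L$ groups. For $x\in V$ and a group $Z$, let $n(x,Z)$ be the number of $\gamma\in Z$ with $x+\gamma\in V$. These numbers have sum $P$, so
\[
\sum_{x,Z}n(x,Z)\big(n(x,Z)-1\big)\ge\frac{P^2}{6Ls}-P\ge\frac{P^2}{12Ls}\ge\frac{s^3}{108B^2L}.
\]
On the other hand, at most $2N^2/L$ ordered pairs $\gamma\ne\gamma'$ lie in a common group. By \eqref{pairs}, each contributes at most $800E^2$ to the left side. Thus $s^3\ll B^2E^2N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
A rich line has at most $N+20E$ points, so it lies in a rich line that is maximal under inclusion. By Lemma \ref{merge}, two distinct maximal rich lines share at most $1000E$ points. Each contains at least $L/2$ points of $A$. If there were $k_0=\lfloor4N/L\rfloor+1\le5N/L$ of them, then \eqref{L} would give
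\[
N\ge\frac{k_0L}2-500k_0^2E\ge\frac{k_0L}4>N.
\]
So the maximal rich lines are $\ell_1,\dots,\ell_k$ with $k\le4N/L$. Let $\tau_i$ be the step of $\ell_i$, and put $D=\sum_i1/\tau_i$. For an interval $I\subset J$ we have
\[
\#(A\cap I)=\sum_{i=1}^k\#(\ell_i\cap I)+O(k^2E+\#V)=D|I|+O(k^2E+\#V).
\]
Since $k^2E\ll N^2E/L^2\le(BEN)^{2/3}$, Lemma \ref{rest} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{little}}\label{mainsec}

Recall that $Q=q^{1/33}$. All constants in the next proof are effective.

\begin{proposition}\label{osc}
Let $0<\eta\le1$, let $q$ be sufficiently large in terms of $\eta$, and assume GRH$_q$ and SZ$_q(\eta)$. Let $(a,q)=1$. Let $T=T_a$, or let $T=T_a-T_b$ with $b\not\equiv a$ and $b^2\equiv a^2\imod{q}$. Then $\sup T>4Q$ and $\inf T<-4Q$.
\end{proposition}

\begin{proof}
Write $T(t)=\sum_\gamma c(\gamma)w(\gamma)e^{i\gamma t}$, so that $|c(\gamma)|\le2m(\gamma)$. In the first case, let $X$ be the set of all characters and let $\lambda=1$. In the second case $b\equiv au$ with $u$ of order $2$, and we let $X=\{\chi:\chi(u)=-1\}$ and $\lambda=2$. Put
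\[
A=\{\gamma:\ 0<|\gamma|\le\eta,\ m(\gamma)=1,\ m(\gamma,\chi)=1\text{ for some }\chi\in X\}.
\]
Then $A=-A$, and $N=\#A\ll q\log q$ by \eqref{count}. If $0<|\gamma|\le\eta$ and $m(\gamma)=1$, then $|c(\gamma)|=\lambda\one_A(\gamma)$.

Suppose that $\sigma T(t)\ge-4Q$ for all real $t$, where $\sigma=\pm1$. Let $k=k_1*k_1$, where $k_1$ is a fixed smooth, real, even function supported in $[-\eta/2,\eta/2]$ with $\int k_1^2=1$. Then $k$ is supported in $[-\eta,\eta]$, and it is the Fourier transform of a probability density. Averaging translates of $\sigma T$ against this density gives
\[
\sigma\sum_\gamma c(\gamma)w(\gamma)k(\gamma)e^{i\gamma t}\ge-4Q.
\]
By SZ$_q(\eta)$, the terms with $\gamma=0$ or $m(\gamma)\ge2$ contribute at most $8(Q+1)$ in absolute value. Hence
\[
\Phi(t):=20Q+\sigma\sum_{\gamma\in A}c(\gamma)w(\gamma)k(\gamma)e^{i\gamma t}\ge0\qquad(t\in\R).
\]
The mean value of $\Phi(y)\Phi(y+t)$ over $y\in\R$ is therefore non-negative. Since $0\notin A$, this says that
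\[
400Q^2+\lambda^2\sum_{\gamma\in A}w(\gamma)^2k(\gamma)^2\cos(\gamma t)\ge0.
\]

So Theorem \ref{rigid} applies with $v=(wk/4)^2$, with $B=25Q^2$, and with some $\delta\le\min(\eta,1/4)$ depending only on $\eta$. Let $h$ be the function that Proposition \ref{density} provides for this $\delta$. As $\int h=0$, partial summation gives
\[
\sum_{\gamma\in A}h(\gamma)\ll_\eta(B^8N)^{2/3}\ll q^{98/99}(\log q)^{2/3}.
\]
The left side differs from $\sum_{\chi\in X}\sum_\gamma m(\gamma,\chi)h(\gamma)$ by $O_\eta(Q)$. For large $q$ this contradicts Proposition \ref{density}.
\end{proof}

From now on $q$ is also so large that $2r(1)+3\le Q$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{osc} and almost periodicity, each of the inequalities $T_a(\log x)>4Q$ and $T_a(\log x)<-4Q$ holds on a set of positive lower logarithmic density. Since $0\le2r(a)\le Q$, the theorem follows from \eqref{logf}.
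\end{proof}

\begin{proof}[Proof of Theorem \ref{little} (a)]
In the three cases let $S^*(x)$ be, respectively,
\[
S(x;q,a),\qquad S(x;q,a)-\frac{S(x;1,1)}{\varphi(q)},\qquad S(x;q,a)-S(x;q,b),
\]
and put $K^*(x)=\int_x^\infty S^*(t)g(t)\,dt$. Now GRH$_q$ contains the Riemann Hypothesis, and $\mathcal F_1=0.046\ldots$. So \eqref{Kformula} for the modulus $1$ shows that $\sqrt x\log x\,|K(x;1,1)|<3$ for large $x$. In all three cases, Proposition \ref{osc} and \eqref{Kformula} therefore give
\begin{equation}\label{Kosc}
\limsup_{x\to\infty}\ \pm\varphi(q)\sqrt x\log x\cdot K^*(x)\ge3Q.
\end{equation}
We have $g(t)>0$ and $\int_x^\infty\sqrt t\,g(t)\,dt\sim2/(\sqrt x\log x)$. It follows that
\[
\limsup_{x\to\infty}\ \pm\frac{\varphi(q)S^*(x)}{\sqrt x}\ge\frac{3Q}2.
\]
Finally, partial summation and the bound $\int_0^xS^*(t)\,dt\ll_qx^{3/2}$ of Lemma \ref{formulas} yield
\[
\Delta(x)=\frac{S^*(x)}{\log x}+\int_2^x\frac{S^*(t)}{t\log^2t}\,dt+O(1)=\frac{S^*(x)}{\log x}+O_q\Big(\frac{\sqrt x}{\log^2x}\Big).\qedhere
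\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{little} (b)]
By \eqref{MK}, away from the primes we have
\[
\frac d{dx}\big(xK(x)\big)=K(x)-\frac{S(x)}{x\log x}-\frac{S(x)}{x\log^2x}=-M(x)-\frac{S(x)}{x\log^2x}+O_q\Big(\frac1x\Big).
\]
We integrate, estimating the middle term as in part (a), and find that
\[
xK(x)=-\int_2^xM(t)\,dt+O_q\Big(\frac{\sqrt x}{\log^2x}\Big).
\]
If $\limsup\pm\varphi(q)\sqrt x\log x\cdot M(x)\le Q$ for one choice of sign, then $\limsup\mp\varphi(q)\sqrt x\log x\cdot K(x)\le2Q$. This contradicts \eqref{Kosc}.
\end{proof}

\section{Proof of Theorem \ref{bounded}}\label{cohensec}

We use Cohen's theorem in the following form. It follows from the usual statement for idempotents, because the indicator function of each level set of $m$ is a polynomial in $m$.

\begin{theorem}[{\cite{Cohen}, \cite[Theorem 3.1.3]{Rudin}}]\label{cohen}
Let $m$ be an integer-valued function on a discrete abelian group, and suppose that $m$ is a linear combination of positive definite functions. Then $m$ is a finite integer combination of indicator functions of cosets of subgroups.
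\end{theorem}

Our function $m(\gamma)w(\gamma)$ is not integer-valued. We get around this by applying Theorem \ref{cohen} to a group of infinitesimals, on which the weight becomes constant.

\begin{proposition}\label{local}
For $n\ge1$, let $m_n:\R\to\Z$ be nonzero at only finitely many points of $[-1,1]$. Suppose that $m_nw+B_n\one_{\{0\}}$ is positive definite on the discrete group $\R$, where the sequences $B_n$ and $m_n(0)$ are bounded. Then there are $\delta>0$ and integers $e_1,\dots,e_k$ such that, for infinitely many $n$,
\[
m_n=\sum_{i=1}^ke_i\one_{x_{i,n}+\tau_{i,n}\Z}\quad\text{on }[-\delta,\delta]
\]
with real numbers $x_{i,n}$ and $\tau_{i,n}\ge0$.
\end{proposition}

\begin{proof}
Fix a nonprincipal ultrafilter on the positive integers. Let ${}^*\R$ and ${}^*\Z$ be the corresponding ultrapowers, and let $\Gamma\subset{}^*\R$ be the additive group of infinitesimals. A \emph{hyperfinite set} is an ultraproduct of finite subsets of $\R$. By an \emph{internal function} we mean here an ultraproduct of finitely supported, uniformly bounded functions $\R\to\Z$. It maps ${}^*\R$ to $\Z$ and has hyperfinite support. A nonempty hyperfinite set has an element of least absolute value. So a hyperfinite set disjoint from $\Gamma$ is disjoint from $[-\delta,\delta]$ for some real $\delta>0$.

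A positive definite function is bounded by its value at $0$. Hence the restrictions of the $m_n$ to $[-1,1]$ are uniformly bounded, and they define an internal function $m$. Let $B$ be the limit of $B_n$ along the ultrafilter. Since $w$ is continuous and $w(0)=4$, the function $4m+B\one_{\{0\}}$ is positive definite on $\Gamma$. So is $\one_{\{0\}}$, and thus Theorem \ref{cohen} applies to $m$ on $\Gamma$. After replacing commensurable subgroups by their intersection, we obtain
\begin{equation}\label{decomp}
m=g_1+\dots+g_s\quad\text{on }\Gamma,
\end{equation}
where $H_1,\dots,H_s$ are pairwise incommensurable subgroups of $\Gamma$, and $g_j$ is a nonzero integer combination of indicator functions of finitely many cosets of $H_j$.

Call an internal function \emph{elementary} if it is a finite integer combination of indicator functions of sets $(x+\tau\,{}^*\Z)\cap[-1,1]$ with $x,\tau\in\Gamma$ and $\tau\ge0$. We claim that any internal function $m$ with a decomposition \eqref{decomp} agrees on $\Gamma$ with an elementary function. By induction on $s$, it is enough to show that one of the $g_j$ does, since we can then subtract it.

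Order the subgroups by declaring that $H\preceq H'$ when $H\cap H'$ has finite index in $H$, and let $H_1$ be minimal among $H_1,\dots,H_s$. Then each $H_j$ with $j\ge2$ has infinite image in $\Gamma/H_1$. Write $\partial_yg(x)=g(x+y)-g(x)$. If $g$ is a nonzero function on $\Gamma/H_1$ with finite support $Z$, then $\partial_yg\ne0$ whenever the image of $y$ lies outside $Z-Z$. So we may choose $y_j\in H_j$ successively in such a way that
\[
\partial_{y_2}\cdots\partial_{y_s}m=\partial_{y_2}\cdots\partial_{y_s}g_1\ne0\quad\text{on }\Gamma.
\]
The left side is internal. Its support is therefore a hyperfinite set $W$ such that $W\cap\Gamma$ is a nonempty finite union of cosets $z_i+H_1$. The set
\[
P=\{y\in{}^*\R:\ z_i+y\in W\text{ for all }i\}
\]
is hyperfinite, and $H=P\cap\Gamma$ is the stabilizer of $W\cap\Gamma$ in $\Gamma$. In particular $H$ is a group that contains $H_1$ with finite index, say $d$.

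If $H=\{0\}$, then $g_1$ has finite support and is elementary. Otherwise let $\tau$ be the least positive element of $P$, which lies in $H$. The set of $y\in P$ for which $y+\tau\notin P$ or $y-\tau\notin P$ is hyperfinite and disjoint from $\Gamma$. So it avoids $[-\varepsilon,\varepsilon]$ for some real $\varepsilon>0$. Now a finite set of real numbers that contains $0$, has least positive element $\tau<\varepsilon$, and contains $y\pm\tau$ along with each of its elements $y\in[-\varepsilon,\varepsilon]$, coincides with $\tau\Z$ on $[-\varepsilon,\varepsilon]$. Applying this to the components of $P$ gives $H=\tau\,{}^*\Z\cap\Gamma$. Hence $H_1$ contains $dH=d\tau\,{}^*\Z\cap\Gamma$, which has finite index in $H$. It follows that $g_1$ agrees on $\Gamma$ with an elementary function, and the claim is proved.

The difference between $m$ and the resulting elementary function is internal and vanishes on $\Gamma$. So it vanishes on $[-\delta,\delta]$ for some real $0<\delta<1$. The proposition follows on passing to components.
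\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Suppose that infinitely many moduli $q_1<q_2<\cdots$ have the stated properties. Let $m_n$ be the function $m=c_1$ for the modulus $q_n$, and let $B_n=2r(1)\le2^{C+2}$. Then $m_n(0)\le C$. Since $\log f(x;q_n,1)<0$ for large $x$, formula \eqref{logf} and almost periodicity show that $T_1(t)+B_n\ge0$ for all real $t$. Thus $(T_1(t)+B_n)|\sum_jz_je^{iy_jt}|^2$ has non-negative mean value for any finitely many complex $z_j$ and real $y_j$. This says that $m_nw+B_n\one_{\{0\}}$ is positive definite.

Apply Proposition \ref{local}, where we may assume that $\delta\le1/4$, and let $h$ be the function of Proposition \ref{density}. Since $\int h=0$, the sum of $h$ over any set $x+\tau\Z$ with $\tau\ge0$ has modulus at most $\int|h'|$. Hence $\sum_\gamma m_n(\gamma)h(\gamma)$ is bounded along an infinite sequence of $n$. But by Proposition \ref{density} this sum is $\gg_\delta\varphi(q_n)$ for large $n$, which is a contradiction.
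\end{proof}

\end{document}
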